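\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wh}{\widehat}
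\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Equivariant cobordism classification of symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective symmetric variety, or more generally a wavefront spherical variety, for a reductive group $G$. We prove that a smooth projective $G$-variety has the same torus-equivariant cobordism class as $X$ if and only if it is an equivariant degeneration of $X$. For flag varieties, for compactifications of reductive groups, and for symmetric varieties without Hermitian factors, the cobordism class determines the variety up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over $\C$, with a Borel subgroup $B$ and a maximal torus $T\subset B$. A normal $G$-variety is \emph{spherical} if it contains a dense $B$-orbit. Flag varieties, toric varieties and equivariant embeddings of symmetric spaces all have this property. Every smooth projective $G$-variety $X$ has a class $[X]_T$ in the equivariant cobordism ring $S=\Omega^*_T({\rm pt})$. This class is a single power series over the Lazard ring. We call $X$ and $Y$ \emph{cobordant} if $[X]_T=[Y]_T$. In this paper, we determine all the $G$-varieties that are cobordant to a given flag variety or symmetric variety.

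Much is known about computing the cobordism invariants of spherical varieties. Buchstaber and Terzi\'c \cite{BT} computed the classes of homogeneous spaces. The equivariant cobordism rings were described by Krishna--Uma \cite{KU} for toric varieties and by Kiritchenko--Krishna \cite{KK} for flag varieties and wonderful symmetric varieties of minimal rank. July \cite{July} described them rationally for all smooth projective spherical varieties. We study the inverse problem of recovering a variety from its cobordism class.

For toric varieties this is easy, since the tangent weights at the fixed points give the cones of the fan; see also Masuda's theorem \cite{Masuda} for the equivariant cohomology ring. For non-abelian $G$, the closest results are the uniqueness theorems of Losev \cite{Losev}, Knop's proof of the Delzant conjecture \cite{Knop3}, and the classification of polarized spherical varieties in \cite{AB,CPV}. They start from a weight monoid or a moment polytope. The class $[X]_T$ comes with neither. It amounts to the unordered list of tangent representations at the fixed points, with no line bundle and no record of the invariant curves joining these points.

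Our main result is Theorem~\ref{thm:main}. It applies to every smooth projective \emph{wavefront} spherical variety $X$ (Definition~\ref{defn:wave}), and so to all smooth projective symmetric varieties, of any rank and not necessarily toroidal. It says that \emph{a smooth projective $G$-variety is cobordant to $X$ if and only if it is an equivariant degeneration of $X$.} We deduce in Corollary~\ref{cor:sym} that such a variety is isomorphic to $X$ if $X$ is a flag variety, a compactification of a reductive group, or a symmetric variety without Hermitian factors. The wonderful symmetric varieties of minimal rank and the varieties of complete quadrics are special cases. Proper degenerations do occur in the Hermitian case (Example~\ref{exm}). Another consequence is that the class $[X]_T$ determines the ring $\Omega^*_T(X)$. For spherical varieties that are not wavefront, we obtain a classification only in the presence of a polarization (Remark~\ref{remk}).

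In Section~\ref{sec:fixed}, we show that a variety cobordant to a spherical variety is spherical, and we construct common \'etale charts at the fixed points of the two varieties. In Section~\ref{sec:line}, we use these charts to match the $B$-stable divisors, and to find ample line bundles on the two varieties with the same moment polytope. This is the main step. In Section~\ref{sec:class}, we complete the proof with the help of Losev's theorems.

\section{Recollection of equivariant cobordism and spherical varieties}
All varieties are irreducible. We write $\wh T$ and $\wh G$ for the character groups, $W$ for the Weyl group, $\Pi$ for the set of simple roots, and $B^-$ for the opposite Borel subgroup. For $\alpha\in\Pi$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup.

\subsection{Cobordism classes}
The ring $\Omega^*_T(X)$ is the degreewise inverse limit of the algebraic cobordism rings $\Omega^*(X\times^TU_j)$ of \cite{LM}, where the $U_j/T$ approximate the classifying space of $T$; see \cite[Section~2]{KK}. If $X$ is smooth and projective, then $[X]_T\in S$ is the push-forward of $1\in\Omega^*_T(X)$.

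\begin{defn}
A $G$-variety $Y$ is a \emph{degeneration} of $X$ if there is a smooth projective family over $\A^1$, with a fiberwise $G$-action, whose fiber over $0$ is $G$-isomorphic to $Y$ and whose other fibers are $G$-isomorphic to $X$. The trivial family is allowed.
\end{defn}

Such a family has a class in $\Omega^*_T(\A^1)\cong S$, which restricts to the class of every fiber. Hence $X$ is cobordant to all its degenerations.

For a linearized line bundle $\sL$ and $x\in X^T$, let $\lambda_x(\sL)$ be the weight of the fiber at $x$. Let $C$ be a $T$-stable curve whose normalization is $\P^1$ with fixed points $x,x'$ and tangent weight $\gamma\neq0$ at $x$. Then
\begin{equation}\label{eq:curve}
\lambda_x(\sL)-\lambda_{x'}(\sL)=(\sL\cdot C)\,\gamma .
\end{equation}

The \emph{source} of a cocharacter $\xi$ of $T$ is the component $F$ of its fixed locus which contains $\lim_{t\to0}\xi(t)p$ for general $p\in X$. It is the only component along which the tangent bundle of $X$ has no negative $\xi$-weight \cite{BB}. Suppose that $\sL$ has $\xi$-weight $m$ along $F$. Then every $\xi$-eigensection of $\sL$ has weight at most $m$, with equality exactly when its restriction to $F$ is non-zero. The source is stable under the centralizer of $\xi$, and it is fixed pointwise by the root subgroups of negative $\xi$-weight. In particular, it is $B^-$-stable if $\xi$ is dominant.

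\subsection{Spherical varieties}
The \emph{rank} of a $B$-variety is the rank of the lattice of weights of its rational $B$-eigenfunctions. It is unchanged under dominant generically finite $B$-morphisms.

Let $X$ be a smooth projective spherical variety, with weight lattice $\Lambda=\Lambda(X)$ of rank $r$. It has finitely many $G$-orbits and finitely many $T$-fixed points. Let $\sD(X)$ be the set of $B$-stable prime divisors; those that are not $G$-stable are the \emph{colors}. The order of an eigenfunction along $D\in\sD(X)$ defines a linear form $\rho_D$ on $\Lambda$. A \emph{base point} of $X$ is a $B^-$-fixed point. Each closed orbit contains exactly one. We use the following standard facts.

\smallskip\noindent
{\bf (S1)} (\cite{Brion2,Knop1}) The set $\Sigma(X)\subset\Q_{\ge0}\Pi$ of spherical roots consists of linearly independent primitive elements of $\Lambda$. Distinct spherical roots have non-positive $W$-invariant scalar product. The valuation cone $\sV(X)$ consists of the linear forms on $\Lambda_\Q$ that are non-positive on $\Sigma(X)$. The forms $\rho_D$ of the $G$-stable divisors lie in $\sV(X)$ and are distinct.

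\smallskip\noindent
{\bf (S2)} (\cite{Luna2}, \cite[\S30]{Tim}) Let $\sD_X(\alpha)$ be the set of colors \emph{moved} by $\alpha\in\Pi$, that is, not stable under $P_\alpha$. There are four types of simple roots:
\begin{itemize}
\item[$(p)$] $\sD_X(\alpha)=\emptyset$, and $\alpha^\vee$ vanishes on $\Lambda$;
\item[$(a)$] $\alpha\in\Sigma(X)$, and $\sD_X(\alpha)$ consists of two colors, whose forms take the value $1$ at $\alpha$ and add up to $\alpha^\vee|_\Lambda$;
\item[$(2a)$] $2\alpha\in\Sigma(X)$, and there is one color, with form $\frac12\alpha^\vee|_\Lambda$;
\item[$(b)$] in the remaining case there is one color, with form $\alpha^\vee|_\Lambda$.
\end{itemize}
All roots that move a given color have the same type, called the type of the color. Two distinct simple roots $\alpha,\beta$ move the same color of type $b$ if and only if they are orthogonal and a multiple of $\alpha+\beta$ lies in $\Sigma(X)$. If $\alpha$ has type $a$ or $2a$, then $\rho_D(\alpha)>0$ exactly when $D\in\sD_X(\alpha)$. If $D$ has type $a$, then $\rho_D\le0$ on $\Sigma(X)\setminus\Pi$. By the classification of spherical roots, the support of each of them contains at most two simple roots that are not of type $p$.

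\smallskip\noindent
{\bf (S3)} (\cite{Knop1,Knop2}) In any spherical variety of rank $r$, the colors of type $b$ have rank $r$, and all other $B$-stable prime divisors have rank $r-1$. We write $\sA(X)$ for the set of the latter.

\smallskip\noindent
{\bf (S4)} (\cite{Brion1}, \cite[\S\S17, 30]{Tim}) Put $m_\alpha=2$ if $\alpha$ has type $2a$, and $m_\alpha=1$ otherwise. The weight $\lambda$ and the divisor $\sum n_DD$ of a rational $B$-eigensection of a $G$-linearized line bundle satisfy
\begin{equation}\label{eq:rel}
\la\lambda,\alpha^\vee\ra=m_\alpha\sum_{D\in\sD_X(\alpha)}n_D\qquad(\alpha\in\Pi).
\end{equation}
This identifies $\Pic^G(X)_\Q$ with the space of solutions $(\lambda,n)\in\wh T_\Q\times\Q^{\sD(X)}$ of \eqref{eq:rel}, modulo the solutions $(\mu,(\rho_D(\mu))_D)$ with $\mu\in\Lambda_\Q$. If $\sL$ is represented by $(\lambda,n)$, we put $\ell^\sL_D(\lambda+\mu)=n_D+\rho_D(\mu)$ and
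\[
Q(\sL)=\{\lambda'\in\lambda+\Lambda_\Q:\ \ell^\sL_D(\lambda')\ge0\text{ for all }D\in\sD(X)\}.
\]
This is the \emph{moment polytope}. When $(\lambda,n)$ comes from an eigensection, the $G$-module $H^0(X,\sL^k)$ is multiplicity free, with highest weights $kQ(\sL)\cap(k\lambda+\Lambda)$.

\smallskip\noindent
{\bf (S5)} (\cite{Brion1,Brion3}, \cite[\S\S17, 18, 31]{Tim}) Let $z$ be a base point. The forms $\rho_D$ with $z\in D$ are linearly independent, and $\ell_D^\sL(\lambda_z(\sL))=0$ for these $D$. The class $\sL$ is nef (resp.\ ample) if and only if $\ell^\sL_D(\lambda_z(\sL))$ is non-negative (resp.\ positive) for all $z$ and all $D\not\ni z$. Nefness can be tested on $B^-$-stable curves. Nef line bundles are globally generated and have no higher cohomology.

\smallskip\noindent
{\bf (S6)} (\cite[Sections~2, 3]{CPV}) Let $\sL$ be ample. The moment polytopes of the $G$-orbit closures are distinct faces of $Q(\sL)$. Each of them is the locus where some element of $\sV(X)$ attains its minimum.

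\begin{defn}[\cite{SV}]\label{defn:wave}
The variety $X$ is \emph{wavefront} if $\sV(X)$ is the image of the antidominant Weyl chamber. Equivalently,
\begin{equation}\label{eq:wave}
\Q_{\ge0}\Sigma(X)=\Lambda_\Q\cap\Q_{\ge0}\Pi .
\end{equation}
\end{defn}

This condition depends only on the open orbit. It holds for flag varieties, since $\Lambda=0$. It also holds for every \emph{symmetric space} $G/K$, where $\theta$ is an involution of $G$ and $(G^\theta)^0\subset K\subset G^\theta$; see \cite{Vust} and \cite[\S2.1]{SV}.

\section{Cobordism and fixed points}\label{sec:fixed}
In this section, $X$ and $Y$ are smooth projective $G$-varieties.

\subsection{Tangent representations}
The first lemma goes back to tom Dieck \cite{tD} in the topological setting.

\begin{lem}\label{lem:count}
Assume that $[X]_T=[Y]_T$ and that $X^T$ is finite. Then for every $T$-module $V$, the varieties $X$ and $Y$ have the same number of isolated fixed points with tangent space isomorphic to $V$.
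\end{lem}
\begin{proof}
The characteristic class homomorphism from $\Omega^*$ to $CH^*[b_1,b_2,\ldots]$ (see \cite{LM}), applied to the spaces $U_j/T$, shows that $[X]_T$ determines all equivariant Chern numbers of $X$. As the Euler characteristic of $X$ is positive, $[X]_T\ne0$. Hence $X$ and $Y$ have the same dimension $n$.

We may assume that $V$ has dimension $n$ and has no zero weight. Choose a cocharacter $\xi$ which separates the elements of the finite set formed by $0$, the weights of $V$, and the tangent weights along $X^T$ and $Y^T$. For an $n$-dimensional $T$-module, evaluate the elementary symmetric functions of its weights at $\xi$. This gives a point $a_V\in\Q^n$, and a point $a_F$ for each fixed component $F$. We have $a_F=a_V$ exactly when $F$ is an isolated point with tangent space $V$.

Choose a polynomial $\varphi$ such that $\varphi-1$ vanishes to order $n+1$ at $a_V$, and $\varphi$ vanishes to order $n+1$ at every $a_F\neq a_V$. By the localization formula, the value of $\int_X\varphi(c_1^T,\ldots,c_n^T)$ at $\xi$ is the required number of points, divided by the product of the $\xi$-weights of $V$. The same holds for $Y$.
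\end{proof}

For a $T$-fixed point $y$, let $R_y$ be the set of roots that occur as weights of the tangent space at $y$. Let $\fg_y$ be the Lie algebra of the stabilizer of $y$.

\begin{lem}\label{lem:stab}
Let $y\in Y^T$ be isolated, let $\alpha$ be a root, and let $\sM$ be an ample $G$-linearized line bundle.
\begin{enumerate}
\item[(i)] If $\fg_\alpha\not\subset\fg_y$, then $\alpha\in R_y$.
\item[(ii)] If $\fg_\alpha$ and $\fg_{-\alpha}$ both lie in $\fg_y$, then $\alpha\notin R_y$.
\item[(iii)] If $\alpha\in R_y$ and $-\alpha\notin R_y$, then $\fg_\alpha\not\subset\fg_y$.
\item[(iv)] If $\fg_\alpha\subset\fg_y$, then $\la\lambda_y(\sM),\alpha^\vee\ra\le0$, with equality if and only if $\fg_{-\alpha}\subset\fg_y$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $\fg/\fg_y$ embeds in $T_yY$. In (ii), the subalgebra $\mathfrak{sl}_2$ associated with $\alpha$ acts on $T_yY$, so the weight $\alpha$ would force the weight $0$. Part (iii) follows from (i) and (ii). In (iv), the orbit of $y$ under the corresponding $SL_2$ is either a point or a projective line with tangent weight $-\alpha$ at $y$. The pairing is zero in the first case, and it is negative in the second by \eqref{eq:curve}.
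\end{proof}

\subsection{Local models}
\begin{lem}\label{lem:model}
Let $y\in Y^T$, and let $P\supset B$ be a parabolic subgroup such that $H=(P_y)^0$ is reductive. Put $V=T_yY/\fp y$ and $\sU=P\times^HV$. Then $Y$ is spherical if and only if $\sU$ has a dense $B$-orbit. In this case, there is an \'etale $P$-morphism $\sU\to Y$ sending $[1,0]$ to $y$.
\end{lem}
\begin{proof}
Since $H$ is reductive, $y$ has an $H$-stable affine neighborhood with an $H$-morphism $\psi$ to $T_yY$ such that $\psi(y)=0$ and $d\psi_y={\rm id}$. Realize $V$ as an $H$-stable complement of $\fp y$. Let $N$ be the component of $\psi^{-1}(V)$ through $y$. The two maps
\[
\sU\longleftarrow P\times^HN\longrightarrow Y
\]
are \'etale at $[1,y]$. This proves the first assertion.

If $Y$ is spherical, then $H$ has dense orbits in $N$ and $V$. Hence $y$ and $0$ are their only closed orbits. By Luna's fundamental lemma \cite{Luna1}, the map $\psi:N\to V$ is an isomorphism. The locus where the resulting map $\sU\to Y$ is not \'etale is closed and $P$-stable, and it avoids $[1,0]$. It is therefore empty.
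\end{proof}

We say that $X$ and $Y$ have the \emph{same fixed point data} if $X^T$ and $Y^T$ are finite and there is a bijection between them that preserves the tangent representations.

\begin{thm}\label{thm:sph}
Let $X$ be spherical. Assume that $Y$ is cobordant to $X$, or that it has the same fixed point data as $X$. Then $Y$ is spherical, and $X$ and $Y$ have the same fixed point data, the same weight lattice, the same simple roots of type $p$, and the same Picard number.
\end{thm}
\begin{proof}
Let $z\in X$ be the source of a general regular dominant cocharacter $\xi$. Under either assumption, $Y$ has an isolated fixed point $y$ with $T_yY\cong T_zX$. The set $R_y=R_z$ consists of positive roots. By Lemma~\ref{lem:stab}(i),(iii), the points $y$ and $z$ have the same stabilizer, and it contains $B^-$. Let $P\supset B$ be the opposite parabolic subgroup. The pairs $(X,z)$ and $(Y,y)$ give the same $\sU$ in Lemma~\ref{lem:model}, because a module over a connected reductive group is determined by its weights. Hence $Y$ is spherical. In particular $Y^T$ is finite, and the fixed point data agree by Lemma~\ref{lem:count}. The Picard number is the number of fixed points with exactly one negative $\xi$-weight, so it agrees too.

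The map $\sU\to X$ lands in the open Bia\l ynicki-Birula cell. Both $\sU$ and this cell are affine spaces with positive $\xi$-weights, and the map is \'etale at the origin, so it is an isomorphism. Thus $\sU$ is a $P$-stable open subset of $X$, and likewise of $Y$. This gives $\Lambda(X)=\Lambda(Y)$.

Finally, let $\alpha\in\Pi$. If $P_\alpha\subset P$, then all divisors moved by $\alpha$ meet $\sU$, so $\alpha$ has type $p$ for $X$ exactly when it does for $Y$. Otherwise, ample line bundles have weights at $z$ and $y$ which pair positively with $\alpha^\vee$, by Lemma~\ref{lem:stab}(iv). Then $\alpha$ has type $p$ for neither variety, by \eqref{eq:rel}.
\end{proof}

Lemma~\ref{lem:stab} does not determine $\fg_y$ when $R_y$ contains a pair of opposite roots. For wavefront varieties there is no such ambiguity.

\begin{lem}\label{lem:wave}
Let $X$ be a wavefront spherical variety.
\begin{enumerate}
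\item[(i)] For every $x\in X^T$, the set $R_x$ is the set of weights of $\fg/\fg_x$.
\item[(ii)] Every base point of $X$ is the source of some cocharacter.
\end{enumerate}
\end{lem}
\begin{proof}
Let $O$ be a $G$-orbit and let $\sL$ be ample. By (S6) and the wavefront condition, there is a dominant cocharacter $\xi$ whose maximum on $Q(\sL)$ is attained exactly on the moment polytope of $\overline O$. Let $F$ be the source of $\xi$. Since $F$ is $B^-$-stable, $GF$ is an orbit closure. Moreover, a simple submodule of $H^0(X,\sL^k)$ restricts non-trivially to $GF$ if and only if its highest weight vector is non-zero on $F$. This happens exactly when the highest weight has the maximal pairing with $\xi$. Hence $GF$ and $\overline O$ have the same moment polytope, and $GF=\overline O$.

Let $x\in O^T$. The set $\{gB^-:g^{-1}x\in F\}$ is a non-empty closed $T$-stable subset of $G/B^-$, so it contains a $T$-fixed point. After translating by $W$, we may therefore assume that $x\in F$. If both $\alpha$ and $-\alpha$ lie in $R_x$, then $\la\alpha,\xi\ra=0$, since $T_xX$ has no negative $\xi$-weight. The two weight spaces then lie in $T_xF\subset T_x\overline O=\fg/\fg_x$. Together with Lemma~\ref{lem:stab}(i),(iii), this proves (i).

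If $O$ is closed, its base point $z$ lies in $F$. The weights of $T_zX$ that vanish on $\xi$ occur in $T_zF\subset\fg/\fg_z$, so they are positive roots. Hence $z$ is the source of $m\xi+\xi'$, where $\xi'$ is regular dominant and $m\gg0$.
\end{proof}

\section{Line bundles on cobordant varieties}\label{sec:line}
Throughout this section, $X$ is a smooth projective wavefront spherical variety, and $Y$ is a smooth projective $G$-variety with the same fixed point data. By Theorem~\ref{thm:sph}, $Y$ is spherical with the same lattice $\Lambda$.

\subsection{Comparison of divisors}
Fix an ample $G$-linearized line bundle $\sM_0$ on $Y$. We call $y\in Y^T$ \emph{dominant} if $\lambda_y(\sM_0)$ is dominant. Every fixed point has a dominant $W$-translate. Base points are dominant by Lemma~\ref{lem:stab}(iv).

\begin{lem}\label{lem:transfer}
Let $y\in Y^T$ be dominant, and let $x\in X^T$ satisfy $T_xX\cong T_yY$. There are \'etale $B$-morphisms $X\leftarrow\sU\to Y$ which send one $T$-fixed point of $\sU$ to $x$ and to $y$. Let $\sE\subset\sU$ be a $B$-stable prime divisor, and let $D\subset X$ and $E\subset Y$ be the closures of its images. Then $\rho_D=\rho_E$, and one of the following holds:
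\begin{enumerate}
\item[(i)] $D\in\sA(X)$ and $E\in\sA(Y)$;
\item[(ii)] $D$ and $E$ are colors of type $b$ moved by a common simple root.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P=P_uL$ be the parabolic subgroup whose roots are the $\alpha$ with $\la\lambda_y(\sM_0),\alpha^\vee\ra\ge0$. Suppose that $\alpha$ is such a root and $\fg_\alpha\subset\fg_y$. By Lemma~\ref{lem:stab}, $\alpha$ is a root of $L$, we have $\fg_{-\alpha}\subset\fg_y$, and $\alpha\notin R_y$. Hence $H=(P_y)^0$ is a reductive subgroup of $L$, and its roots are the roots of $P$ outside $R_y$. By Lemma~\ref{lem:wave}(i), we also have $H=(P_x)^0$. Thus $x$ and $y$ give the same $\sU=P\times^HV$ in Lemma~\ref{lem:model}.

A rational $B$-eigenfunction on $\sU$ is determined up to a scalar by its weight, and \'etale maps preserve orders of vanishing. So $\rho_D=\rho_E$. The varieties $D$, $\sE$ and $E$ have the same rank. If it is $r-1$, we are in case (i). Otherwise, $D$ and $E$ have type $b$. Now $\sU\cong P_u\times Z$, where $Z=L\times^HV$ is a spherical $L$-variety of rank $r$. By (S3) applied to $Z$, a $P$-stable prime divisor of $\sU$ has rank $r-1$. Hence $\sE$ is not stable under some $P_\alpha\subset P$, and then neither $D$ nor $E$ is $P_\alpha$-stable.
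\end{proof}

Every $B$-stable prime divisor through $x$ or through $y$ arises from some $\sE$ in this way. The next lemma supplies enough such divisors.

\begin{lem}\label{lem:pole}
If $\alpha\in\Pi\cap\Lambda$, then some $E\in\sD(Y)$ with $\rho_E(\alpha)>0$ contains a dominant fixed point.
\end{lem}
\begin{proof}
Let $f\in\C(Y)$ be a $B$-eigenfunction of weight $-\alpha$. It suffices to find a dominant fixed point where $f$ is not regular. Choose a dominant cocharacter $\xi$ whose centralizer is the Levi subgroup $L_\alpha$ of $P_\alpha$, and let $F\subset Y$ be its source. The limit map from the open cell to $F$ is $L_\alpha$-equivariant and invariant under the unipotent radical of $P_\alpha$. So $F$ is a smooth projective spherical $L_\alpha$-variety.

The variety $F$ contains a base point of $Y$, and we may assume that $f$ is regular there. Since $f$ is $\xi$-invariant, it is then the pull-back of $f|_F$ under the limit map. Thus $f|_F$ is a non-zero eigenfunction of weight $-\alpha$.

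Move a point of the moment polytope of $(F,\sM_0|_F)$ in the direction $-\alpha$ as far as possible. By (S4), we obtain a prime divisor $C\subset F$, stable under $B\cap L_\alpha$, with $\rho_C(\alpha)>0$. We also obtain a $(B\cap L_\alpha)$-eigensection of some power $\sM_0^k|_F$ which is non-zero on $C$. Its weight pairs non-negatively with $\alpha^\vee$, and it lies in the convex hull of the weights $k\lambda_y(\sM_0)$ with $y\in C^T$. Hence $\la\lambda_y(\sM_0),\alpha^\vee\ra\ge0$ for some $y\in C^T$.

For $\beta\in\Pi\setminus\{\alpha\}$ we have $\fg_{-\beta}\subset\fg_y$, because $y\in F$. So $y$ is dominant by Lemma~\ref{lem:stab}(iv). Since $f|_F$ has a pole along $C$, the function $f$ is not regular at $y$.
\end{proof}

By \eqref{eq:wave}, the set $\Sigma(Y)$ lies in the cone $\Q_{\ge0}\Sigma(X)$. The same equality shows the following.
\begin{equation}\label{eq:ray}
\parbox{0.85\textwidth}{Let $\sigma\in\Lambda\cap\Q_{\ge0}\Pi$ be primitive in $\Lambda$. If the span of the support of $\sigma$ meets $\Lambda_\Q$ in a line, then $\sigma\in\Sigma(X)$.}
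\end{equation}

\begin{lem}\label{lem:div}
\begin{enumerate}
\item[(i)] A simple root of type $a$ or $2a$ for $Y$ has the same type for $X$. Two simple roots which move one color of type $b$ in $Y$ also move one color of type $b$ in $X$, provided that they are distinct.
\item[(ii)] If $\alpha$ has type $a$ for $X$, then $\rho_D=\rho_E$ for some $D\in\sD_X(\alpha)$ and some $E\in\sA(Y)$.
\item[(iii)] If $D\in\sD(X)$ is $G$-stable, then $\rho_D=\rho_E$ for some $E\in\sA(Y)$.
\item[(iv)] If $E\in\sA(Y)$, then $\rho_E=\rho_D$ for some $D\in\sA(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:ray} and (S2). For its second assertion, note that $\alpha^\vee=\beta^\vee$ on $\Lambda$, so that $\Lambda_\Q$ meets the span of $\alpha$ and $\beta$ in a line.

For (ii), take $E$ as in Lemma~\ref{lem:pole}, and let $D$ correspond to it under Lemma~\ref{lem:transfer}. Since $\rho_D(\alpha)>0$, we have $D\in\sD_X(\alpha)\subset\sA(X)$. Hence $E\in\sA(Y)$.

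In (iii), the divisor $D$ contains a base point $x$. Choose $y\in Y^T$ with the same tangent representation. By Lemma~\ref{lem:wave}(i), $R_y$ contains no negative root, so $y$ is a base point. Now apply Lemma~\ref{lem:transfer}.

In (iv), a $G$-stable $E$ contains a base point, and Lemma~\ref{lem:transfer} applies again. For $E$ of type $2a$, we use (i). Suppose that $\alpha$ has type $a$ for $Y$. By (i) and (ii), the pairs of forms attached to $\sD_X(\alpha)$ and $\sD_Y(\alpha)$ have a common member. Both pairs add up to $\alpha^\vee|_\Lambda$, so they coincide.
\end{proof}

Call a root $\alpha$ of type $a$ for $X$ a \emph{twin root} if both of its colors have the form $\frac12\alpha^\vee|_\Lambda$. These two colors are moved by no other simple root. By (S1) and (S2), they are the only kind of pair of distinct elements of $\sA(X)$ with the same form.

For a twin root $\alpha$, write $\sD_X(\alpha)=\{D^+_\alpha,D^-_\alpha\}$. We define divisors $E_\alpha^\pm$ of $Y$ as follows. If $\alpha$ has type $a$ for $Y$, they are the two colors moved by $\alpha$. Otherwise $\alpha$ has type $b$ for $Y$, since $\alpha\in\Lambda$. We then let $E^-_\alpha$ be the color moved by $\alpha$, and $E_\alpha^+\in\sA(Y)$ a divisor with the form $\frac12\alpha^\vee|_\Lambda$. The latter exists by Lemma~\ref{lem:div}(ii). It is $G$-stable by (S2), and hence unique. In both cases, $E^-_\alpha$ is moved only by $\alpha$.

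Define linear forms $c_\alpha$ on $\Pic^G(X)_\Q$ and on $\Pic^G(Y)_\Q$ by
\[
c_\alpha(\lambda,n)=\la\lambda,\alpha^\vee\ra-2n_{D_\alpha^+}
\quad\text{and}\quad
c_\alpha(\lambda,n)=\la\lambda,\alpha^\vee\ra-2n_{E_\alpha^+},
\]
respectively. Let $e_\alpha$ be $1$ or $2$ according as $\alpha$ has type $a$ or $b$ for $Y$. By \eqref{eq:rel},
\begin{equation}\label{eq:twin}
\ell^\sL_{D^-_\alpha}=\ell^\sL_{D^+_\alpha}+c_\alpha(\sL),\qquad
\ell^\sM_{E^-_\alpha}=e_\alpha\ell^\sM_{E^+_\alpha}+c_\alpha(\sM).
\end{equation}

\begin{lem}\label{lem:twin}
The labels $\pm$ can be chosen so that the divisors $D_\alpha^-$ and $E_\alpha^-$ contain no base point, and so that all the forms $c_\alpha$ are positive on some ample class of $Y$.
\end{lem}
\begin{proof}
Let $\sM$ be a general ample class on $Y$. If $\alpha$ has type $a$ for $Y$, then $c_\alpha(\sM)\neq0$, and exchanging the labels changes its sign. So we can make it positive. If $\alpha$ has type $b$, take a base point $y\in E_\alpha^+$. The forms of $E^\pm_\alpha$ are proportional, so $y\notin E_\alpha^-$ by (S5). Evaluating \eqref{eq:twin} at $\lambda_y(\sM)$ gives $c_\alpha(\sM)>0$. In both cases $\ell^\sM_{E_\alpha^-}$ is positive on $Q(\sM)$, so $E_\alpha^-$ contains no base point. The same argument with a general ample class on $X$ fixes the labels $D_\alpha^\pm$.
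\end{proof}

\subsection{Comparison of Picard groups}
We fix such labels. By Lemma~\ref{lem:div}(iv), there is a unique map $\iota:\sA(Y)\to\sA(X)$ which preserves the forms $\rho$, sends $E^+_\alpha$ to $D^+_\alpha$, and sends $E_\alpha^-$ to $D_\alpha^-$ whenever $E_\alpha^-\in\sA(Y)$. For a solution $(\lambda,n)$ of \eqref{eq:rel} on $X$, put $\Phi(\lambda,n)=(\lambda,n')$, where
\[
n'_E=\begin{cases}
n_{\iota(E)}&\text{if }E\in\sA(Y),\\
\la\lambda,\alpha^\vee\ra&\text{if }E\in\sD_Y(\alpha)\text{ has type }b.
\end{cases}
\]

\begin{prop}\label{prop:Phi}
This defines an isomorphism $\Phi:\Pic^G(X)_\Q\to\Pic^G(Y)_\Q$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:div}(i), the number $n'_E$ does not depend on the choice of $\alpha$. We check \eqref{eq:rel} on $Y$. It holds for roots of type $b$ by definition, and for roots of type $p$ by Theorem~\ref{thm:sph}. If $\alpha$ has type $a$ or $2a$ for $Y$, it has the same type for $X$, and $\iota$ maps $\sD_Y(\alpha)$ bijectively onto $\sD_X(\alpha)$. So \eqref{eq:rel} holds in this case too. Since $\iota$ preserves the forms $\rho$, the map $\Phi$ descends to a linear map of Picard groups.

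A class in the kernel has a representative with $\lambda=0$ and $n_{\iota(E)}=0$ for all $E\in\sA(Y)$. By Lemma~\ref{lem:div}(ii),(iii), $n_D$ vanishes for all $G$-stable $D$ and for at least one color of each root of type $a$. Then \eqref{eq:rel} gives $n=0$. So $\Phi$ is injective. By Theorem~\ref{thm:sph}, its source and target have the same dimension, namely the Picard number plus the rank of $\wh G$.
\end{proof}

\begin{lem}\label{lem:weights}
Let $\sL\in\Pic^G(X)_\Q$ satisfy $c_\alpha(\sL)=0$ for all twin roots. Then $\lambda_x(\sL)=\lambda_y(\Phi\sL)$ whenever $T_xX\cong T_yY$.
\end{lem}
\begin{proof}
Translating $x$ and $y$ by the same element of $W$, we may assume that $y$ is dominant. Passing to a multiple, we may assume that $(\lambda,n)$ and $\Phi(\lambda,n)=(\lambda,n')$ come from rational $B$-eigensections $s$ and $s'$ of line bundles representing $\sL$ and $\Phi\sL$. By our hypothesis, $n_D$ depends only on $\rho_D$ for $D\in\sA(X)$. Hence $n_D=n'_E$ in both cases of Lemma~\ref{lem:transfer}. So the pull-backs of $s$ and $s'$ to $\sU$ have the same weight and the same divisor. Their ratio is a $B$-equivariant isomorphism between the pulled-back line bundles. It remains to restrict this isomorphism to the fixed point over $x$ and $y$.
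\end{proof}

\begin{thm}\label{thm:ample}
There are ample $G$-linearized line bundles $\sL$ on $X$ and $\sM$ on $Y$ such that $H^0(X,\sL^k)\cong H^0(Y,\sM^k)$ as $G$-modules for all $k\ge0$.
\end{thm}
\begin{proof}
Let $\sM\in\Pic^G(Y)_\Q$ be ample, with $c_\alpha=c_\alpha(\sM)>0$ for all twin roots. Such classes form a non-empty open set by Lemma~\ref{lem:twin}. Put $\sL=\Phi^{-1}\sM$, and note that $c_\alpha(\sL)=c_\alpha$.

Choose a rational linearization of $\sO(D_\alpha^-)$, and let $\omega_\alpha$ be the weight of its canonical section. By the definition of $\Phi$, its image is $\sO(E_\alpha^-)$, linearized so that the canonical section has weight $\omega_\alpha$. In additive notation, set
\[
\sL'=\sL-\sum_\alpha c_\alpha\sO(D_\alpha^-),\qquad
\sM'=\Phi\sL'=\sM-\sum_\alpha c_\alpha\sO(E^-_\alpha).
\]
All the forms $c_\alpha$ vanish on $\sL'$ and $\sM'$.

We first show that $\sM'$ is nef. Let $y$ be a base point of $Y$. It lies on no $E_\alpha^-$. So if $E$ is not one of the $E^-_\alpha$, then
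\[
\ell^{\sM'}_E(\lambda_y(\sM'))=\ell^{\sM}_E(\lambda_y(\sM))\ge0 .
\]
The inequalities for the $E_\alpha^-$ follow from \eqref{eq:twin}. Hence $\sM'$ is nef by (S5).

Next we show that $\sL'$ is nef. Let $C\subset X$ be a $B^-$-stable curve. It joins a base point $z$ to another fixed point $x$. By Lemma~\ref{lem:wave}(ii), $z$ is the source of a cocharacter $\xi$. Let $z',x'\in Y^T$ have the same tangent representations as $z,x$. Then $z'$ is the source of $\xi$ in $Y$. A multiple of $\sM'$ is globally generated, so it has a $T$-eigensection which is non-zero at $x'$. Using Lemma~\ref{lem:weights}, we get
\[
\la\lambda_z(\sL')-\lambda_x(\sL'),\xi\ra
=\la\lambda_{z'}(\sM')-\lambda_{x'}(\sM'),\xi\ra\ge0 .
\]
Thus $\sL'\cdot C\ge0$ by \eqref{eq:curve}.

By Lemma~\ref{lem:weights} and the Atiyah--Bott formula, corresponding multiples of $\sL'$ and $\sM'$ have the same equivariant Euler characteristic. They have no higher cohomology, so $Q(\sL')=Q(\sM')$. By \eqref{eq:twin}, the inequality of $D_\alpha^-$ in the definition of $Q(\sL')$ repeats that of $D_\alpha^+$. Relaxing it has no effect, and the same holds on $Y$. Therefore
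\[
Q(\sL)=Q(\sL')+\sum c_\alpha\omega_\alpha=Q(\sM')+\sum c_\alpha\omega_\alpha=Q(\sM).
\]

Each $D_\alpha^-$ is nef, since it contains no base point. So $\sL$ is nef. This holds for all $\sM$ in an open set, and $\Phi$ is an isomorphism. Hence $\sL$ lies in the interior of the nef cone, and it is ample. Finally, sufficiently divisible multiples of $\sL$ and $\sM$ are line bundles with rational $B$-eigensections of the same weight. The theorem follows from (S4).
\end{proof}

\section{Cobordism classes of symmetric varieties}\label{sec:class}
\subsection{Degenerations}
Let $R=\bigoplus_{\mu\in\Gamma}R_\mu$ be the coordinate ring of an affine spherical variety, decomposed into simple modules. The monoid $\Gamma$ is its \emph{weight monoid}. Its \emph{tails} are the weights $\mu+\mu'-\mu''$ with $R_{\mu''}\subset R_\mu R_{\mu'}$. They generate the same cone as the spherical roots \cite{Knop1}. We need the following two results of Losev.

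\begin{thm}[{\cite[Theorems~1.2, 1.3]{Losev}}]\label{thm:Losev}
Two affine spherical varieties for the same group, with the same weight monoid, are equivariantly isomorphic if they have the same valuation cone, or if they are both smooth.
\end{thm}

The next proposition combines this theorem with the contraction of Popov \cite{Popov}. Closely related arguments appear in \cite{AB}, \cite[Section~8]{Losev} and \cite{CPV}. For a dominant weight $\lambda$, let $\Pi_\lambda$ be the set of simple roots orthogonal to $\lambda$.

\begin{prop}\label{prop:deg}
Let $X$ and $Y$ be smooth projective spherical varieties, with ample $G$-linearized line bundles such that $H^0(X,\sL^k)\cong H^0(Y,\sM^k)$ for all $k\ge0$. Let $Q$ be their common moment polytope.
\begin{enumerate}
\item[(i)] For every vertex $\lambda$ of $Q$, we have $\Sigma(X)\cap\Q\Pi_\lambda=\Sigma(Y)\cap\Q\Pi_\lambda$.
\item[(ii)] The varieties $X$ and $Y$ have a common degeneration $X_0$. If $\Sigma(Y)\subset\Sigma(X)$, then $X_0\cong Y$. If $\Sigma(Y)=\Sigma(X)$, then $X\cong Y$.
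\end{enumerate}
\end{prop}
\begin{proof}
The section ring $R=\bigoplus_kH^0(X,\sL^k)$ defines an affine spherical $G\times\G_m$-variety with spherical roots $\Sigma(X)$. The section ring of $Y$ has the same weight monoid $\Gamma$. In particular, $\Lambda(X)=\Lambda(Y)$. Passing to powers of $\sL$ and $\sM$, we may assume that every vertex $\lambda$ of $Q$ is the weight of a $B$-eigensection $s_\lambda$ of degree one.

Let $P=P_uL$ be the stabilizer of the line $\C s_\lambda$, so that $L$ has simple roots $\Pi_\lambda$. By the local structure theorem \cite{BLV},
\begin{equation}\label{eq:LST}
\{s_\lambda\neq0\}\cong P_u\times Z_\lambda,\qquad
\C[Z_\lambda]=\big(R^{P_u}[s_\lambda^{-1}]\big)_0 .
\end{equation}
Thus $Z_\lambda$ is a smooth affine spherical $L$-variety, and its weight monoid depends only on $\Gamma$ and $\lambda$. The space $R_\mu^{P_u}$ is the sum of the weight spaces of $R_\mu$ with weights in $\mu+\Z\Pi_\lambda$. So the tails of the $L$-algebra $R^{P_u}$, which are also those of $\C[Z_\lambda]$, are the tails of $R$ that lie in $\Z\Pi_\lambda$. They generate the cone over $\Sigma(X)\cap\Q\Pi_\lambda$. By Theorem~\ref{thm:Losev}, $X$ and $Y$ have the same $Z_\lambda$. This proves (i).

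Put $\Sigma_0=\Sigma(X)\cap\Sigma(Y)$. Choose an integral linear form $\nu$ on $\Z\Gamma$ which vanishes on $\Sigma_0$ and is positive on $\Sigma(X)\setminus\Sigma_0$. Define a $\C[t]$-bilinear product on $R\otimes\C[t]$ by
\[
a*b=\sum_{\mu''}t^{\nu(\mu+\mu'-\mu'')}(ab)_{\mu''}\qquad(a\in R_\mu,\ b\in R_{\mu'}).
\]
This algebra is generated over $\C[t]$ by the $R_\mu$ with $\mu$ in a finite generating set of $\Gamma$. Its fibers over $t\ne0$ are isomorphic to $R$. Its fiber $R^0$ over $0$ has the same algebra of highest weight vectors as $R$, so it is a normal domain \cite{Popov}. The weight monoid of $R^0$ is $\Gamma$, and its tails generate $\Q_{\ge0}\Sigma_0$. By Theorem~\ref{thm:Losev}, the same construction applied to $Y$ gives the same variety $X_0=\operatorname{Proj}R^0$. If $\Sigma(Y)=\Sigma_0$, the construction does not change $Y$, and the same is true of $X$ if $\Sigma(X)=\Sigma_0$.

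Both families are flat and projective, so it remains to show that $X_0$ is smooth. Every $B$-eigenvector of positive degree in $R^0$ has a power which is proportional to a monomial in the $s_\lambda$. Hence the $G$-translates of the open sets $\{s_\lambda\ne0\}$ cover $X_0$. By (i), the form $\nu$ vanishes on the tails of $R^{P_u}$, so $(R^0)^{P_u}\cong R^{P_u}$. Applying \eqref{eq:LST} to $R^0$, we see that these open sets are smooth.
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:main}
Let $X$ be a smooth projective wavefront spherical $G$-variety, for instance a smooth projective symmetric variety. For a smooth projective $G$-variety $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] $[Y]_T=[X]_T$ in $\Omega^*_T({\rm pt})$.
\item[(ii)] $X$ and $Y$ have the same fixed point data.
\item[(iii)] $Y$ is a degeneration of $X$.
\end{enumerate}
If these conditions hold and $Y$ is also wavefront, then $Y$ is $G$-isomorphic to $X$.
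\end{thm}
\begin{proof}
We have seen that (iii) implies (i), and (i) implies (ii) by Theorem~\ref{thm:sph}. Assume (ii). By Theorem~\ref{thm:ample}, we can apply Proposition~\ref{prop:deg}. If $Y$ is wavefront, then $\Sigma(Y)=\Sigma(X)$ by \eqref{eq:wave}, and so $Y\cong X$. In general, we have to show that $\Sigma(Y)\subset\Sigma(X)$.

Suppose that $\sigma\in\Sigma(Y)\setminus\Sigma(X)$. Write its support as $I\sqcup J$, where $I$ consists of the roots of type $p$. Then $|J|\le2$ by (S2). By \eqref{eq:ray}, the space $\Lambda'=\Lambda_\Q\cap\Q(I\sqcup J)$ has dimension at least two. In particular, $\sigma\notin\Pi$. Since $\Lambda$ is orthogonal to $I$, taking the coefficients of the roots in $J$ embeds $\Lambda'$ in $\Q^J$. Hence $|J|=2$ and $\Lambda'\cong\Q^J$.

As $Q$ is bounded, there is an $E\in\sD(Y)$ with $\rho_E(\sigma)>0$ such that $\ell^\sM_E$ vanishes at a vertex $\lambda$ of $Q$. By (S1) and (S2), $E$ is a color of type $b$ or $2a$. So $\ell_E^\sM$ is a positive multiple of a simple coroot $\beta^\vee$. We have $\la\sigma,\beta^\vee\ra>0$, which forces $\beta\in J$. Also, $I\cup\{\beta\}\subset\Pi_\lambda$.

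The space $\Lambda'$ contains an element $\beta+\eta$ with $\eta\in\Q I$. This element is orthogonal to $I$, so $\eta$ is dominant for $I$, and therefore $\eta\in\Q_{\ge0}I$. By \eqref{eq:ray}, a positive multiple $\tau$ of $\beta+\eta$ lies in $\Sigma(X)$. By Proposition~\ref{prop:deg}(i), it also lies in $\Sigma(Y)$. The scalar product $(\sigma,\tau)$ is a positive multiple of $(\sigma,\beta)>0$. As $\tau\neq\sigma$, this contradicts (S1).
\end{proof}

\begin{cor}\label{cor:sym}
Let $X$ be a flag variety of $G$, or a smooth projective embedding of a symmetric space $G/K$ such that $K\cap[G,G]$ has finitely many characters. Then every smooth projective $G$-variety cobordant to $X$ is $G$-isomorphic to $X$.
\end{cor}
\begin{proof}
Let $Y$ be cobordant to $X$. By Theorem~\ref{thm:ample} and Proposition~\ref{prop:deg}, it suffices to show that $\Sigma(Y)=\Sigma(X)$. For a flag variety, both sets are empty. In the symmetric case, it is enough to find a point of $Q=Q(\sL)$ which is orthogonal to all roots, since then some vertex $\lambda$ has $\Pi_\lambda=\Pi$.

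We may choose $T$ and $B$ so that $T$ is $\theta$-stable and $\Lambda_\Q$ is the $(-1)$-eigenspace of $\theta$ in $\wh T_\Q$ \cite{Vust}. The restriction of $\sL$ to $G/K$ is given by a character of $K$. By our hypothesis, a power of this character extends to $G$. Hence $\sL$ has a representative $(\chi,n)$ with $\chi\in\wh G_\Q$ and $n_D=0$ for all colors $D$.

Take $\chi+\mu\in Q$, and write $\mu=\mu_0+\mu_1$ with $\mu_0\in\wh G_\Q$ and $\mu_1\in\Q\Pi$. Both summands are $\theta$-anti-invariant, so they lie in $\Lambda_\Q$. A multiple of $\mu_0$ is a character of $G$ trivial on $K$. Therefore $\rho_D(\mu_0)=0$ for all colors $D$. The weight $\mu_1$ is dominant, so it lies in $\Lambda_\Q\cap\Q_{\ge0}\Pi=\Q_{\ge0}\Sigma(X)$. Therefore $\rho_D(\mu_0)\ge\rho_D(\mu)$ for all $G$-stable $D$. It follows that $\chi+\mu_0\in Q$, as required.
\end{proof}

The hypothesis holds whenever $K\cap[G,G]$ is semisimple, that is, when $G/K$ has no Hermitian factor. So the corollary covers all smooth projective equivariant compactifications of reductive groups and all wonderful symmetric varieties of minimal rank. It also covers the varieties of complete quadrics.

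\begin{cor}
Let $X$ and $Y$ be cobordant varieties as in Theorem~\ref{thm:main}. Then they are diffeomorphic, equivariantly for a maximal compact subgroup of $G$, and $\Omega_T^*(X)\cong\Omega^*_T(Y)$ as $S$-algebras.
\end{cor}
\begin{proof}
Apply the equivariant Ehresmann theorem to the degeneration. Since $X^T$ and $Y^T$ are finite, the equivariant algebraic and complex cobordism rings of these varieties agree by \cite[Section~3]{KK}.
\end{proof}

\begin{remk}\label{remk}
We do not know whether two cobordant spherical varieties are deformation equivalent when neither is wavefront. This is true if the cobordism includes a polarization, in the sense that $c_1^T(\sL)^k$ and $c_1^T(\sM)^k$ have the same push-forward to $S$ for all $k\ge0$. Indeed, these classes determine the equivariant integrals of all monomials in $c_1^T(\sL)$ and the tangent Chern classes, as in Lemma~\ref{lem:count}. By the equivariant Riemann--Roch theorem, Proposition~\ref{prop:deg} then applies to high powers of $\sL$ and $\sM$.
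\end{remk}

\begin{exm}\label{exm}
Let $G=SL(V)$ with $\dim V=n+1$. The variety $X=\P(V)\times\P(V^*)$ is the wonderful compactification of the Hermitian symmetric space $SL_{n+1}/GL_n$. It is the projectivization of the middle term of the Euler sequence
\[
0\to T^*_{\P(V)}(1)\to V^*\otimes\sO\to\sO(1)\to0 .
\]
Scaling the extension class to zero gives a degeneration $Y$ of $X$, the projective completion of the cotangent bundle of $\P(V)$. Exchanging $V$ and $V^*$ gives a second degeneration $Y'$. For $n=1$, both are the Hirzebruch surface ${\mathbb F}_2$. Here the simple root is a twin root, and $E_\alpha^+$ is the $(-2)$-curve. For $n\ge2$, the varieties $X$, $Y$ and $Y'$ have different sets of closed orbits. They are thus cobordant and pairwise non-isomorphic as $G$-varieties, so the hypothesis on $K$ in Corollary~\ref{cor:sym} cannot be dropped.
\end{exm}

\begin{thebibliography}{99}
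\bibitem{AB} V. Alexeev, M. Brion, \emph{Stable spherical varieties and their moduli}, Int. Math. Res. Pap. (2006).
\bibitem{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973).
\bibitem{Brion1} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. {\bf 58} (1989).
\bibitem{Brion2} M. Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra {\bf 134} (1990).
\bibitem{Brion3} M. Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. {\bf 72} (1993).
\bibitem{BLV} M. Brion, D. Luna, Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. {\bf 84} (1986).
\bibitem{BT} V. Buchstaber, S. Terzi\'c, \emph{Equivariant complex structures on homogeneous spaces and their cobordism classes}, arXiv:0801.3108.
\bibitem{CPV} S. Cupit-Foutou, G. Pezzini, B. Van Steirteghem, \emph{Momentum polytopes of projective spherical varieties and related K\"ahler geometry}, Selecta Math. {\bf 26} (2020); arXiv:1809.08171.
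\bibitem{tD} T. tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology {\bf 9} (1970).
\bibitem{July} H. July, \emph{Equivariant cobordism of smooth projective spherical varieties}, arXiv:2108.13899.
\bibitem{KK} V. Kiritchenko, A. Krishna, \emph{Equivariant cobordism of flag varieties and of symmetric varieties}, Transform. Groups {\bf 18} (2013); arXiv:1104.1089.
\bibitem{Knop1} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proc. Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.
\bibitem{Knop2} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. {\bf 70} (1995).
\bibitem{Knop3} F. Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. {\bf 24} (2011).
\bibitem{KU} A. Krishna, V. Uma, \emph{Cobordism ring of toric varieties}, arXiv:1011.0573.
\bibitem{LM} M. Levine, F. Morel, \emph{Algebraic cobordism}, Springer, 2007.
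\bibitem{Losev} I. Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier {\bf 59} (2009); arXiv:math/0612561.
\bibitem{Luna1} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973).
\bibitem{Luna2} D. Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES {\bf 94} (2001).
\bibitem{Masuda} M. Masuda, \emph{Equivariant cohomology distinguishes toric manifolds}, Adv. Math. {\bf 218} (2008).
\bibitem{Popov} V. Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR Sb. {\bf 58} (1987).
\bibitem{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque {\bf 396} (2017).
\bibitem{Tim} D. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
\bibitem{Vust} Th. Vust, \emph{Plongements d'espaces sym\'etriques alg\'ebriques: une classification}, Ann. Scuola Norm. Sup. Pisa {\bf 17} (1990).
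\end{thebibliography}
\end{document}
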